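# Direct transitions between the Mott lobes of Bose–Fermi mixtures in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the Bose–Fermi–Hubbard model on square and cubic lattices without approximating the fermionic response. For sufficiently heavy bosons and sufficiently strong interspecies coupling, we prove that neighboring Mott lobes touch. The boson density jumps by exactly one, with no superfluid in between. The result holds at finite boson repulsion, where virtual particle–hole pairs make the gapless Fermi sea interacting. We obtain the critical line through second order in the boson hopping and to all orders in the interspecies coupling, with retardation included exactly. For dilute fermions a coupling of the order of the Fermi energy suffices. In that case we also find the sharp mass ratio at which the lobes separate in the strong-repulsion limit.

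## I. Introduction

Fermions change the coherence of lattice bosons near the superfluid–Mott transition [1,2]. Polak and Kopeć [3] described this by replacing the boson repulsion with $U_b+U_{bf}^2\chi'(\omega)$, where $\chi'$ is the local Lindhard function at a selected frequency. They then derived a critical line in the quantum rotor approximation. Retarded screening has also been combined with mean-field theory for the bosons [4,5]. These calculations describe a continuous transition into a superfluid that separates consecutive lobes. Other approximate and numerical studies find density waves and phase separation [6,7].

Rigorous results on phase separation concern simpler models. Freericks, Lieb and Ueltschi proved segregation in the Falicov–Kimball model at large coupling [8]. Ueltschi extended this to mobile heavy fermions and found a variational threshold for their hopping [9]. The argument there uses the fact that heavy particles can move only at a domain wall. Bosons with finite repulsion fluctuate throughout the volume, and the resulting extensive energy overwhelms any surface term.

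Quantum Pirogov–Sinai theory controls such fluctuations, but it expands around gapped phases [10]. Two recent advances allow gapless excitations. Grover proved a charge gap in the large-$U$ Hubbard model [11], and Yin and Lucas proved stability of symmetry breaking in gapless magnets [12]. Neither treats coexistence of phases unrelated by symmetry, one of which contains a Fermi sea.

This work solves that problem for the Bose–Fermi–Hubbard model. We show that a positive surface tension for immobile bosons gives a direct first-order transition for mobile ones. We then compute the transition line and locate its end for dilute fermions. In this regime the phase diagram has a different topology from that of Ref. [3].

Section II introduces the model and Sec. III the method. Section IV gives the critical line, Sec. V the phase diagram, and Sec. VI our conclusions. Longer proofs are in the appendices.

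## II. Hamiltonian

Let $\Lambda$ be a periodic lattice of even side $L$ in $d=2$ or $3$ dimensions, with $V=L^d$ sites and coordination number $z=2d$. Writing $U=U_b$ and $g=U_{bf}$, we consider

$$
H=\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x+g\,n_xm_x\Big]-t_bT+\sum_k(\varepsilon_k-\mu_f)f_k^\dagger f_k. \tag{1}
$$

Here $n_x=b_x^\dagger b_x$, $m_x=f_x^\dagger f_x$, and $T=\sum b_x^\dagger b_y$ runs over ordered pairs of neighbors. The dispersion $\varepsilon_k=2t_f\sum_a(1-\cos k_a)$ has width $W=4dt_f$. Boson occupations are unrestricted. We take $t_f>0$ and $t_b\ge0$, and assume

$$\Delta=U-|g|>0.$$

Let $E_N$ be the lowest energy with $N$ bosons, minimized over the fermion number, and let $E_{\min}=\min_NE_N$. We write $a_\pm=\max(\pm a,0)$ and $\int_k$ for the Brillouin-zone average. A subscript $L$ on such an average replaces it by the finite-lattice sum.

At uniform boson filling $\ell$ the fermions have chemical potential $\nu_\ell=\mu_f-g\ell$. For $t_b=0$ the energy per site is then

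$$
e_\ell=\frac U2\ell(\ell-1)-\mu\ell+\omega_L(\nu_\ell),\qquad \omega(\nu)=-\int_k(\varepsilon_k-\nu)_-.
$$

We study the fillings $n\ge0$ and $n+1$. Define $\mu_L$ as the value of $\mu$ at which $E_{nV}=E_{(n+1)V}$. The question is whether another sector lies lower there.

## III. Description of the method

### A. Fermions in a frozen bosonic background

Put $n+1$ bosons on each site of a set $A$ and $n$ elsewhere. Let $|\partial A|$ count the bonds leaving $A$. We call $\sigma>0$ an *admissible surface tension* if

$$
-\mathrm{Tr}(\varepsilon-\nu_n+g1_A)_-\ge |A|\,\omega_L(\nu_{n+1})+|A^c|\,\omega_L(\nu_n)+(\sigma-o(1))|\partial A| \tag{2}
$$

as $L\to\infty$, uniformly in $A$. Inequalities of this type originate in Ref. [8]. We need a version that works at weak coupling and with good constants.

Suppose one of the two fillings, $\ell$, has $0<\nu_\ell<W$. Set $E_F=\nu_\ell$ if the other filling repels the fermions relative to $\ell$, and $E_F=W-\nu_\ell$ if it attracts them. With $\xi=\varepsilon-E_F$, define the Fermi pressure $p=\int_k\xi_-(k)$ and

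$$
\Phi(q)=\int_k\frac{\xi_+(k+q)\,\xi_-(k)}{\xi_+(k+q)+\xi_-(k)},\qquad
\Psi(q)=\frac12\int_k[\xi_-(k+q)-\xi_-(k)]^2,
$$

where $0/0=0$. Let $g_*(E_F)=E_F+\sup_{q\ne0}\Psi/\Phi$.

**Proposition 1.**

(a) The threshold $g_*$ is finite. For $|g|>g_*$ the following value is positive and admissible:

$$\sigma=\inf_{q\neq0}\frac{t_f}{\varepsilon_q}\Big[\Phi(q)-\frac{\Psi(q)}{|g|-E_F}\Big].$$

(b) As $E_F\to0$, $\limsup g_*/E_F\le1+12/(d-1)$. For the half-filled square lattice and $|g|>29t_f$, one may take

$$\sigma=\frac{t_f}{50}-\frac{t_f^2}{2(|g|-4t_f)}.$$

(c) There is $c_d>0$ such that $\sigma=p/z$ is admissible whenever $E_F\le c_d\min(t_f,|g|)$.

The proof is in Appendix A.

For a general boson configuration $s$, let $\bar s_x$ be the element of $\{n,n+1\}$ nearest to $s_x$. Let $X(s)=\sum_x|s_x-\bar s_x|$, and let $P(s)$ count the bonds with $\bar s_x\ne\bar s_y$. The cost of $s$ is

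$$v(s)=\sigma P(s)+\Delta X(s).$$

Call $x$ a *defect* if $s_x\ne\bar s_x$, or if $s_x\ne s_y$ for some neighbor $y$. The set $S(s)$ of defects satisfies $|S|\le2P+(z+1)X$. We write $S_r$ for its neighborhood of radius $r$ in the lattice distance.

From now on fix $d,n,t_f,\mu_f,g$, an admissible $\sigma$, a number $U_0>|g|$, and $0<\theta<1/4$. We work in the range

$$
U\ge U_0,\qquad t_b\le\delta U,\qquad (n+1)t_b\le(1-4\theta)\sigma. \tag{3}
$$

Constants $C$ depend only on the fixed data. A quantity is $o(1)$ if it tends to zero uniformly as $\delta\to0$ and $L\to\infty$. Auxiliary parameters are always chosen before $\delta$ and $L$. In particular, $t_b/\Delta$ and $t_b^2/\Delta$ are $o(1)$.

### B. Sectors with integer filling

For $\ell\in\{n,n+1\}$, put $w_\ell=E_{\ell V}/V-e_\ell$. Let $\phi$ be a translation-invariant mixture of ground states of this sector, each with definite fermion number. Let $K_\ell\ge0$ be the free fermion Hamiltonian at $\nu_\ell$, measured from its ground-state energy.

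**Lemma 1.** For any $t_b$, the variance $u=\langle(n_x-\ell)^2\rangle_\phi$ and the energies satisfy

$$u\le Ct_b^2/\Delta^2,\qquad |w_\ell|+\langle K_\ell\rangle_\phi/V\le Ct_b^2/\Delta.$$

*Proof.* Since $\sum_x(n_x-\ell)=0$ in this sector,

$$
H-Ve_\ell=\sum_x\Big[\frac U2(n_x-\ell)^2+g(n_x-\ell)(m_x-\tfrac12)\Big]+K_\ell-t_bT.
$$

The bracket is at least $\Delta(n_x-\ell)^2/2$. A hop has no matrix element within the subspace $n_x=n_y=\ell$, so the Schwarz inequality gives $|\langle b_x^\dagger b_y\rangle|\le C\sqrt u$. The uniform trial state gives $w_\ell\le0$. Therefore

$$\Delta u/2+\langle K_\ell\rangle/V-Ct_b\sqrt u\le w_\ell\le0,$$

which implies the claims. ∎

Let $\gamma$ be the fermionic one-body density matrix of $\phi$, and $\gamma^0$ that of the free Fermi sea. The Fermi surface has measure zero, so Lemma 1 gives $\gamma_{xy}-\gamma^0_{xy}=o(1)$. Also,

$$
\mu_L=nU+\omega_L(\nu_{n+1})-\omega_L(\nu_n)+w_{n+1}-w_n. \tag{4}
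$$

Thus $\mu_L-nU$ lies within $o(1)$ of the interval between $0$ and $g$. At $\mu=\mu_L$, moving a frozen occupation one unit toward $\{n,n+1\}$ lowers the energy by at least $\Delta-o(1)$, whatever the fermions do.

For $\zeta\in\{n,n+1\}^\Lambda$, let $\mathcal E(\zeta;B)$ be the lowest energy when the bosons outside $B$ are frozen to $\zeta$. For uniform $\zeta=\ell$ write $F_\ell(B)=\mathcal E(\ell;B)-Ve_\ell$.

**Lemma 2.** Uniformly in $B$, $F_\ell(B)\le w_\ell|B|+o(1)|\partial B|$.

*Proof.* Average $1_B$ over translations in a cube of side $r$, and call the result $\chi$. Then

$$\sum_x|\chi_x-1_B(x)|\le Cr|\partial B|,\qquad \sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\le|\partial B|/r.$$

Take the product of $\phi$, with fermions $f'$, and a free Fermi sea, with fermions $f''$. The operators

$$f_x=\sin(\pi\chi_x/2)f'_x+\cos(\pi\chi_x/2)f''_x$$

obey the canonical anticommutation relations. Together with the bosons of $\phi$ in $B$, they define a trial state.

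Terms linear in $n_x-\ell$ alone have zero expectation. The trial energy above $Ve_\ell$ differs from $w_\ell|B|$ in three ways.

- In the fermion hopping, $\gamma^0_{xy}$ is multiplied by $\cos[\pi(\chi_x-\chi_y)/2]$. This costs at most $C|\partial B|/r$.
- The terms containing $\gamma-\gamma^0$ or $\langle(n_x-\ell)m_x\rangle$ carry weights built from $\chi$ instead of $1_B$. This costs $o(1)r|\partial B|$.
- Boson hops across $\partial B$ are lost. This costs at most $Ct_b\sqrt u\,|\partial B|$.

Choose $r$ large, then $\delta$ small and $L$ large. ∎

### C. Energy of a wall between fluctuating phases

The next lemma is a form of nearsightedness [13] that requires no gap. It allows arbitrary interactions far from the perturbation. For a Hermitian matrix $h$, write $\hat h=\sum h_{xy}f_x^\dagger f_y$, and let $E(\cdot)$ denote a ground-state energy.

**Lemma 3.** Let $h^0,h^1$ have range at most one and norm at most $C$, and let $h^1-h^0$ be supported in $Y\times Y$. Let $\mathcal K$ commute with $f_x,f_x^\dagger$ for $x\in Y_r$, be bounded below, and have compact resolvent. It may act on additional degrees of freedom. Then

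$$
\big|E(\hat h^1+\mathcal K)-E(\hat h^0+\mathcal K)-E(\hat h^1)+E(\hat h^0)\big|\le\epsilon_r|Y|,
$$

where $\epsilon_r\to0$ as $r\to\infty$, independently of $\mathcal K$, $Y$ and $L$.

The proof is in Appendix B.

Let $\Pi_s$ project onto states with $n_x=s_x$ for all $x\in S(s)_{R+1}$.

**Lemma 4.** There is $R\ge3$ such that the following holds for small $\delta$ and large $L$. If $E_{nV}=E_{(n+1)V}=E_{\min}$, then for every $s$,

$$\Pi_s(H-E_{\min})\Pi_s\ge(1-\theta)v(s)\,\Pi_s. \tag{5}$$

*Proof.* Put $S=S(s)$ and $B=\Lambda\setminus S_{R+1}$. By the remark after Eq. (4), the lowest energy on the range of $\Pi_s$ is at least

$$\mathcal E(\bar s;B)+(\Delta-o(1))X(s).$$

The complement of $S$ splits into two nonadjacent regions $\Lambda_n$ and $\Lambda_{n+1}$, on which $s$ equals $n$ and $n+1$. Let $B_j=B\cap\Lambda_j$.

Consider a background $\zeta$ with constant value $\zeta_j$ on each $\Lambda_j$. Delete the rows and columns indexed by $S$ from the one-body matrix $\varepsilon-\mu_f+g\zeta$. By Lemma 3, this changes the energy gained by unfreezing $B$, or either $B_j$, by at most $C\epsilon_R|S|$. After the deletion the two regions decouple. The gain in $\Lambda_j$ then depends only on $\zeta_j$. Consequently,

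$$
\big|\mathcal E(\zeta;B)-\mathcal E(\zeta;\emptyset)-F_{\zeta_n}(B_n)-F_{\zeta_{n+1}}(B_{n+1})\big|\le C\epsilon_R|S|. \tag{6}
$$

First take uniform $\zeta=\ell$, and let $\ell'$ be the other filling. The hypothesis and the variational principle give $F_\ell(B)\ge Vw_\ell$. Apply Lemma 2 to $B_{\ell'}$, whose boundary is at most $CR^d|S|$. Equation (6) yields

$$F_\ell(B_\ell)\ge w_\ell(V-|B_{\ell'}|)-(C\epsilon_R+o(1))|S|.$$

We may replace $V-|B_{\ell'}|$ by $V_\ell=\#\{x:\bar s_x=\ell\}$. These numbers differ by at most $|S_{R+1}|$, and $w_\ell=o(1)$.

Now take $\zeta=\bar s$ in Eq. (6), and bound $\mathcal E(\bar s;\emptyset)$ by Eq. (2). This gives

$$
\mathcal E(\bar s;B)\ge\sum_\ell V_\ell(e_\ell+w_\ell)+\sigma P(s)-(C\epsilon_R+o(1))|S|.
$$

The sum equals $E_{\min}$. Since $|S|\le Cv(s)$, choosing $R$ large proves Eq. (5). ∎

The unknown bulk energies have canceled exactly. No information about the low-energy spectrum of the interacting Fermi sea was needed.

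### D. Summation over imaginary-time histories

Fix the initial boson configuration and expand $e^{-\beta H}$ in $t_b$. A term is a history $\eta(\tau)$ of boson configurations, with a hop $y\to x$ carrying amplitude $t_b\sqrt{\eta_y(\eta_x+1)}$. The fermionic evolution remains in operator form.

Take the closure of the defect set in space-time. Link its points along time intervals at one site, and at equal times when their distance is at most $R$. The components are *clusters*. Both sites of a hop, and every site whose defect status it changes, belong to one cluster. Thus each hop belongs to a cluster.

A cluster is *rooted* if it meets $\tau=0$. A history is rooted if all its clusters are.

For an unrooted cluster $\Gamma$, let $n_\Gamma(x,\tau)$ be the net change of occupation produced by its hops up to time $\tau$. On a maximal interval where $\eta_x-\eta_y\ne0$ for a bond $xy$, all hops changing this difference belong to the same cluster. This includes the hops at the ends of the interval. Hence the gradient of $n_\Gamma$ equals that of $\eta$ on bonds of $\Gamma$ and vanishes elsewhere.

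It follows that $n_\Gamma$ is constant on the $(R+1)$-neighborhood of any other cluster. The constant is zero if that cluster is rooted. Two facts result.

1. Deleting all unrooted hops gives a rooted history $s=\eta-\sum_\Gamma n_\Gamma$. Its defects are exactly the rooted defects of $\eta$, and $s=\eta$ on $S(s)_{R+1}$.
2. Near an unrooted $\Gamma$, we have $\eta=\ell+n_\Gamma$ with constant $\ell\in\{n,n+1\}$. The history $\ell+n_\Gamma$ starts from uniform filling and has $\Gamma$ as its only cluster.

In both statements, a site outside the retained clusters keeps its initial value, or the value it had when it last left them. That value lies in $\{n,n+1\}$, so deletion creates no new defects. The quantities $X$ and $v$ are additive over clusters.

Conversely, adding hops to a rooted $s$ while keeping $\eta=s$ on $S(s)_{R+1}$ leaves its rooted part unchanged. Summing all such additions gives exactly the propagator of $\Pi_sH\Pi_s$ between consecutive hops of $s$. This regrouping into restricted propagators follows the idea of Refs. [11,14].

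Under the hypothesis of Lemma 4, each propagator is bounded by Eq. (5). For any normalized fermion vector $\psi$,

$$
\big\|e^{-\beta(H-E_{\min})}|\eta(0)\rangle\otimes\psi\big\|
\le\sum_{s\ \mathrm{rooted}}\mathcal A(s)\,e^{-(1-\theta)\int_0^\beta v(s)\,d\tau}. \tag{7}
$$

Here $\mathcal A$ is the product of hop amplitudes, and sums over histories include integration over hop times.

**Lemma 5.** For small $\delta$, the sum in Eq. (7), with $1-\theta$ replaced by $1-2\theta$, is bounded uniformly in $\beta$ at fixed $L$ and $N$.

The proof is in Appendix C.

## IV. Critical line

Let $v_N$ be the minimum of $v(s)$ over configurations with $N$ bosons.

**Theorem 1.** There are $\delta>0$ and $L_0$ such that, throughout the range (3) and for $L\ge L_0$,

$$E_N-E_{nV}\ge\theta v_N\qquad\text{for all }N,\text{ at }\mu=\mu_L. \tag{8}$$

Every ground state has exactly $nV$ bosons for $\mu_L-\theta\Delta<\mu<\mu_L$, and exactly $(n+1)V$ bosons for $\mu_L<\mu<\mu_L+\theta\Delta$. Neither phase has a Bose condensate.

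*Proof.* Suppose first that the two integer sectors are ground-state sectors at $\mu_L$. A rooted history conserves $N$, so $v(s)\ge v_N$ at all times. By Lemma 5, the right side of Eq. (7) is at most a constant times $e^{-\theta\beta v_N}$. The initial vectors span the sector, and $\beta\to\infty$ gives Eq. (8).

To remove the supposition, fix $L$ and increase the hopping from zero to $t_b$, keeping $\mu=\mu_L$. The supposition holds at zero hopping, by Eq. (2) and the remark after Eq. (4). Only finitely many $N$ can compete, and their energies are continuous. The set of hoppings where the supposition holds is therefore closed.

This set is also open. At any of its points, Eq. (8) puts every other sector strictly higher, because $v_N>0$ for $N\ne nV,(n+1)V$. Hence the set is the whole interval.

For $N$ outside $[nV,(n+1)V]$, $v_N$ is at least $\Delta$ times the distance to that interval. Shifting $\mu$ in Eq. (8) gives the stated plateaus.

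Finally, adding or removing a boson costs at least $\theta\min(\sigma,\Delta)$ at $\mu_L$. This gap times $\langle b_k^\dagger b_k\rangle$ is at most $\langle[b_k,[H,b_k^\dagger]]\rangle$, which is bounded uniformly in $L$. The same bound holds for any normalized orbital, so there is no condensate. ∎

The isoperimetric inequality on the torus also gives

$$v_{nV+M}\ge c\min(M,V-M)^{(d-1)/d}\qquad(0<M<V).$$

An intermediate filling therefore costs at least a surface energy.

We next locate the transition. Let $\Omega_\ell$ be the infinite-volume Fermi sea at $\nu_\ell$. For neighbors $x,y$, define

$$
\frac1{U_\ell}=\Big\langle\Omega_\ell,\big[U+K_\ell+g(m_x-m_y)\big]^{-1}\Omega_\ell\Big\rangle. \tag{9}
$$

This resolvent describes the full response of the Fermi sea during the lifetime of a virtual boson pair. It is a two-site version of the orthogonality-catastrophe problem considered in Ref. [5].

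**Theorem 2.** Let $\mu_c$ be any limit point of $\mu_L$ as $L\to\infty$. At fixed $U>|g|$, as $t_b\to0$,

$$
\boxed{\;\mu_c=nU+\omega(\nu_{n+1})-\omega(\nu_n)-z(n+1)\,t_b^2\Big[\frac{n+2}{U_{n+1}}-\frac n{U_n}\Big]+o(t_b^2).\;} \tag{10}
$$

Moreover,

$$g^2I_\ell(U+|g|)\le U-U_\ell\le g^2I_\ell(U-|g|), \tag{11}$$

where

$$
I_\ell(a)=\int_k\int_{k'}\mathbf 1(\varepsilon_k<\nu_\ell<\varepsilon_{k'})\,\frac{2[1-\cos(k_1-k_1')]}{a+\varepsilon_{k'}-\varepsilon_k}.
$$

The proof is in Appendix D. Throughout the range (3), Lemma 1 also bounds the entire hopping correction to $\mu_c$ by $Ct_b^2/\Delta$.

Equation (9) is the exact effective repulsion for a virtual pair, and it contains no adjustable frequency. By Eq. (11), $U_\ell<U$ whenever the band is partly filled and $g\ne0$. Retardation cannot reverse the sign of this correction, in contrast to the replacement used in Ref. [3].

## V. Phase diagram

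Suppose $n\ge1$, $0<\nu_n<W$, and

$$\max\{g_*(\nu_n),g_*(W-\nu_n)\}<|g|<U.$$

For small $t_b$, Theorem 1 applies at both edges of the $n$th lobe. By convexity, the filling is exactly $n$ between them. The two adjacent lobes have an empty and a full fermion band. Equation (4) gives the width

$$
\mu_+-\mu_-=U-|g|+\int_k|\varepsilon_k-\nu_n|+O(t_b^2/\Delta). \tag{12}
$$

The leading reduction is linear in $|g|$, whereas the local approximation [3] makes it quadratic. For the half-filled square lattice, Eq. (12) holds for $29t_f<|g|<U$, and the integral equals $16t_f/\pi^2$.

For dilute fermions much weaker coupling suffices at the edge where they are expelled. By Proposition 1(b), it is enough that $|g|/E_F$ exceed any fixed number above $7$ on the cubic lattice, or above $13$ on the square lattice, once $E_F$ is small. Thus every coupling $0<|g|<U$ produces a direct transition for sufficiently dilute fermions and heavy bosons.

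In the dilute regime we can also determine where the lobes separate.

**Theorem 3.** Let $E_F\le c_d\min(t_f,|g|)$, with $c_d$ as in Proposition 1(c). For every $\vartheta\in(0,1)$ and $U_0>|g|$, there is $\delta>0$ such that the following holds for $U\ge U_0$, $t_b\le\delta U$ and large $L$.

(i) If $z(n+1)t_b\le(1-\vartheta)p$, the transition between fillings $n$ and $n+1$ is direct.

(ii) If $z(n+1)t_b\ge(1+\vartheta)p$, the two lobes are separated by an interval of $\mu$ of length at least $ct_b$, with $c>0$ independent of $L$.

*Proof.* Part (i) is Theorem 1 with $\sigma=p/z$.

For part (ii), let $\ell$ be the filling with the partly filled band and $\ell'$ the other one. Keep the empty or full band belonging to $\ell'$. On every site use the boson state $\sqrt{1-a}\,|\ell'\rangle+\sqrt a\,|\ell\rangle$.

At $\mu_L$, Lemma 1 shows that its energy per site, relative to the two integer sectors, is

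$$ap_L-z(n+1)t_b\,a(1-a)+O(t_b^2/\Delta).$$

Take $a=\vartheta/[2(1+\vartheta)]$. For small $\delta$ and large $L$, this expression is at most $-c't_b$ with $c'>0$. Neither integer sector is then a ground-state sector for $|\mu-\mu_L|<c't_b$. Since these sectors cross at $\mu_L$, their lobes lie on opposite sides of this interval. ∎

Thus, as $U\to\infty$, the direct line ends exactly at

$$z(n+1)\,t_b=p. \tag{13}$$

The ratio $t_b/t_f$ is the ratio of fermionic to bosonic band mass. To leading order in the density $\rho$ of fermions, or of holes in a nearly full band, Eq. (13) reads

$$
\frac{t_b}{t_f}=\frac{\pi\rho^2}{2(n+1)}\quad(d=2),\qquad
\frac{t_b}{t_f}=\frac{(6\pi^2)^{2/3}\rho^{5/3}}{15(n+1)}\quad(d=3).
$$

The value $p/z$ appears in Ref. [9] as a variational threshold for the asymmetric Hubbard model. The low-density bound proved there reaches hopping of about $2p/(3d)^3$ and needs coupling of order $t_f^2/p$, which diverges as $\rho\to0$. Theorem 3 reaches the sharp threshold, needs only coupling of order $E_F$, and includes the bulk fluctuations of soft-core bosons.

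## VI. Conclusions

A Fermi sea can remove the superfluid between neighboring Mott lobes over a finite range of boson hopping. We have proved this for the full Bose–Fermi–Hubbard Hamiltonian. The critical line is given by Eq. (10), and for dilute fermions its strong-repulsion end point is given by Eq. (13).

These results concern the strong-coupling part of the diagram and do not locate the lobe tips. The constants $\delta$ and $c_d$ have not been evaluated. We do not prove condensation in the interval of Theorem 3(ii). The arguments also leave open whether the fermions pair or form a weak density wave inside a lobe, and they hold in either case.

## Appendix A: Static surface tension

Interchanging $A$ and $A^c$, and making a particle–hole transformation if necessary, reduces the problem to $h=\xi+g1_A$ with $g>E_F$. Put $D=A^c$, and let $\gamma$ project onto the negative spectrum of $h$. We need a lower bound on

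$$\mathcal D=\mathrm{Tr}\,h\gamma+p_L|D|.$$

For a function $F(q)$, write $F[A]=V^{-1}\sum_q|\hat1_A(q)|^2F(q)$. In particular, $\varepsilon[A]=t_f|\partial A|$.

**Basic inequality.** We refine the Li–Yau decomposition [8,15]. Define

$$G_A=\mathrm{Tr}\,\xi_+\gamma+\mathrm{Tr}\,1_D\xi_-1_D(1-\gamma).$$

Since $p_L|D|=\mathrm{Tr}\,1_D\xi_-1_D$,

$$
\mathcal D=G_A+\mathrm{Tr}(g1_A-1_A\xi_-1_A)\gamma-2\,\mathrm{Re}\,\mathrm{Tr}\,1_A\xi_-1_D\gamma.
$$

We have $\xi_-\le E_F$, and the Hilbert–Schmidt norm satisfies $\|1_A\xi_-1_D\|_2^2=\Psi_L[A]$. The Schwarz inequality gives

$$\mathcal D\ge G_A-\frac{\Psi_L[A]}{g-E_F}. \tag{A1}$$

Furthermore,

$$
G_A\ge\sum_{k',k}\Big[\xi_+(k')|\langle k'|\gamma1_D|k\rangle|^2+\xi_-(k)|\langle k'|(1-\gamma)1_D|k\rangle|^2\Big]\ge\Phi_L[A]. \tag{A2}
$$

The last step uses $a|x|^2+b|y|^2\ge ab|x+y|^2/(a+b)$. Both inequalities hold for any projector $\gamma$, with $\mathcal D$ defined by the same formula.

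**Finite-size errors.** Because $1_A$ takes only the values $0$ and $1$,

$$\sum_x[1_A(x+re_a)-1_A(x)]^2\le r|\partial A|.$$

In Fourier space this shows that modes with $\max_a|q_a|\le\pi/r$ contribute at most $C|\partial A|/r$ to $\varepsilon[A]$. On these modes $\Phi_L\ge0$ and $\Psi_L\le t_f\varepsilon_q$. On the remaining modes the Riemann sums converge uniformly. Taking $L\to\infty$ and then $r\to\infty$, we may therefore use the infinite-volume inequalities with error $o(1)|\partial A|$.

**Part (a).** It remains to show $\Phi(q)\ge c\varepsilon_q$. If $\Phi(q)=0$, the Fermi sea is invariant under translation by $q$, up to a null set. For $q\ne0$ this contradicts

$$\int_{\xi<0}[\xi(k+q)-\xi(k)]=\varepsilon_q\int_{\xi<0}\cos k_1>0.$$

For $q\to0$ with limiting direction $\hat q$, linearization at regular points of the Fermi surface gives

$$
\liminf\frac{\Phi(q)}{|q|^2}\ge\frac1{6(2\pi)^d}\int_{\xi=0}\frac{(\nabla\xi\cdot\hat q)_+^2}{|\nabla\xi|}\,dS.
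$$

This is bounded below uniformly in $\hat q$, since the normals at the points on the zone diagonals span $\mathbb R^d$. Continuity completes the proof.

**Part (b), low density.** Rescale momenta by $k_F=\sqrt{E_F/t_f}$ and energies by $E_F$. The dispersion tends to $k^2-1$. The rescaled $\Phi$ and $\Psi$ converge with uniform relative error. To see this, take a sequence of rescaled momenta $Q$. Dominated convergence applies if $|Q|$ has a nonzero limit, finite or infinite. The linearization above applies if $Q\to0$. In particular, for small $E_F$,

$$\Phi(q)\ge ck_F^d\min(\varepsilon_q,E_F). \tag{A3}$$

In the limiting problem, write the two momenta as $k\mp Q/2$. Fix the component $x>0$ of $k$ along $Q$. Their energy difference is $\Omega=2x|Q|$. The depth $b$ of the lower state ranges over $(0,B)$, where $B=1-(x-|Q|/2)^2\le1$. Transverse integration has weight proportional to $(B-b)^{(d-3)/2}$.

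The integrands of $\Phi$ and $\Psi$ are $b(\Omega-b)_+/\Omega$ and $\min(b,\Omega)^2$. With $m=\min(B,\Omega)$, their transverse integrals are respectively

$$\ge\frac{m^2}6B^{(d-3)/2}\qquad\text{and}\qquad\le\frac{2m^2}{d-1}B^{(d-1)/2}.$$

Their ratio is at most $12/(d-1)$, as claimed.

**Part (b), half-filled square lattice.** The symmetry $\xi\to-\xi$ gives

$$\Psi\le\tfrac14\int_k[\xi(k+q)-\xi(k)]^2=t_f\varepsilon_q/2.$$

Take $\pi\ge q_1\ge q_2\ge0$. Set $\alpha_\pm=(q_1\pm q_2)/2$ and

$$a=\sin\frac{\alpha_+}2\cos\frac{\alpha_-}2,\qquad b=\cos\frac{\alpha_+}2\sin\frac{\alpha_-}2\le a.$$

Then $\varepsilon_q=8t_f(a^2+b^2)$ and $|\xi(k+q)-\xi(k)|\le8t_fa$.

Write $\xi=-4t_f\cos x\cos y$, with independent uniform angles $x,y$, which $q$ shifts by $\alpha_+,\alpha_-$. The average of $[\cos x\cos(x+\alpha)]_-$ is

$$\frac{\sin\alpha-\alpha\cos\alpha}{2\pi}\ge\frac4{3\pi}\sin^3\frac\alpha2,$$

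as one checks by differentiating. The positive part follows by replacing $\alpha$ with $\pi-\alpha$. Hence

$$
\Phi\ge\frac{\int_k[\xi(k)\xi(k+q)]_-}{16t_fa}\ge\frac{16t_f}{9\pi^2}\frac{a^3+b^3}a\ge\frac{16}{81\pi^2}\varepsilon_q\ge\frac{\varepsilon_q}{50}.
$$

Here we used $1+r^3\ge\frac89(1+r^2)$ on $[0,1]$. Part (a) now gives the stated $\sigma$.

**Part (c).** By part (b), $\Psi\le C_1E_F\Phi$ for small $E_F$. Put $g'=(1+4C_1)E_F$, and let $A'$ consist of $A$ and its neighbors. Comparing each new site with a neighbor in $A$ gives

$$\mathrm{Tr}\,1_{A'}\gamma\le(2z+1)\mathrm{Tr}\,1_A\gamma+2\sum_e\|1_{A'}\nabla_e\gamma\|_2^2,$$

where $\nabla_e$ runs over the $z$ lattice differences.

Let $\chi(\varepsilon/E_F)$ be a smooth cutoff equal to one below $2E_F$ and zero above $4E_F$. The part $\nabla_e(1-\chi)$ contributes at most $C\,\mathrm{Tr}\,\xi_+\gamma/t_f$. For $J_e=\nabla_e\chi$,

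$$\|1_{A'}J_e\gamma\|_2\le Ck_F\|1_{A'}\gamma\|_2+\|[J_e,1_{A'}]\|_2.$$

The symbol $J_e$ has size $O(k_F)$, gradient $O(1)$, and support of measure $O(k_F^d)$. By Eq. (A3),

$$\int_k|J_e(k+q)-J_e(k)|^2\le Ck_F^d\min(|q|^2,k_F^2)\le C\Phi(q)/t_f.$$

Use Eq. (A2), treat finite-size errors as before, and absorb the term of order $k_F^2$. Since $|\partial A'|\le z|\partial A|$, we obtain

$$\mathrm{Tr}\,1_{A'}\gamma\le C\,\mathrm{Tr}\,1_A\gamma+CG_{A'}/t_f+o(1)|\partial A|.$$

For small $c_d$ this implies

$$g'\,\mathrm{Tr}\,1_{A'}\gamma\le g\,\mathrm{Tr}\,1_A\gamma+G_{A'}/2+o(1)|\partial A|.$$

Now apply Eqs. (A1) and (A2) with $A'$ and $g'$, keeping the same $\gamma$:

$$\mathrm{Tr}\,h\gamma+p_L(V-|A'|)\ge\tfrac12G_{A'}-\tfrac14\Phi_L[A']-o(1)|\partial A|\ge-o(1)|\partial A|.$$

Finally $|A'\setminus A|\ge|\partial A|/z$, so $\mathcal D\ge(p/z-o(1))|\partial A|$. ∎

## Appendix B: Proof of Lemma 3

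Comparing both matrices with $h^0+2C1_Y$ reduces the claim to $D=h^1-h^0\ge0$. Put $h=h^0+\lambda D$. For almost every $\lambda\in[0,1]$, the derivative of $E(\hat h+\mathcal K)$ is $\mathrm{Tr}\,D\gamma$, where $\gamma$ is the one-body matrix of a ground state. Without $\mathcal K$, the derivative is $\mathrm{Tr}\,D\,\mathbf1(h<0)$.

Removing or adding a fermion cannot lower the ground-state energy. For any orbital $\varphi$ supported in $Y_r$, this gives

$$\mathrm{Re}\langle h\varphi,\gamma\varphi\rangle\le0,\qquad \mathrm{Re}\langle h\varphi,(1-\gamma)\varphi\rangle\ge0. \tag{B1}$$

Fix $a>0$ and a continuous nonnegative partition $1=F_-+F_0+F_+$. Here $F_\pm$ is supported in $\pm[a,\infty)$ and $F_0$ in $[-2a,2a]$. For a unit vector $\psi$ supported in $Y$, set $\varphi_\tau=e^{-\tau h}F_+(h)\psi$.

On any fixed interval $0\le\tau\le\tau_0$, polynomial approximation puts $\varphi_\tau$ uniformly close to a vector supported in $Y_r$. Equation (B1) then gives

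$$\partial_\tau\langle\varphi_\tau,\gamma\varphi_\tau\rangle\ge-o_r(1),$$

where $o_r(1)\to0$ as $r\to\infty$. Therefore

$$\|\gamma F_+(h)\psi\|^2\le e^{-2a\tau_0}+\tau_0\,o_r(1).$$

Taking $r$ and then $\tau_0$ large shows that the left side is $o_r(1)$. The same argument applies to $(1-\gamma)F_-(h)\psi$. Thus

$$\|(\gamma-\mathbf1(h<0))\psi\|\le o_r(1)+2\|F_0(h)\psi\|.$$

Summing over eigenvectors of $D$ yields

$$
|\mathrm{Tr}\,D(\gamma-\mathbf1(h<0))|\le o_r(1)\mathrm{Tr}\,D+2\big[\mathrm{Tr}\,D\cdot\mathrm{Tr}\,DF_0(h)^2\big]^{1/2}.
$$

The last term is controlled by spectral averaging. If $G'=F_0^2$, then

$$\int_0^1\mathrm{Tr}\,DF_0(h)^2\,d\lambda=\mathrm{Tr}[G(h^1)-G(h^0)]\le4a|Y|.$$

The inequality follows from eigenvalue interlacing, because $D$ has rank at most $|Y|$ and $G$ increases by at most $4a$. The total error is at most $C(o_r(1)+\sqrt a)|Y|$. Let $r\to\infty$ and then $a\to0$. ∎

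## Appendix C: Proof of Lemma 5

Fix $0<\lambda<1$. Multiply each hop amplitude by $\lambda^{X(\mathrm{after})-X(\mathrm{before})}$. Let $\mathrm{wt}$ be the product of these modified amplitudes and $e^{-(1-2\theta)\int v}$. The extra factors telescope, and $X$ is bounded at fixed $L,N$. It therefore suffices to bound the sum of $\mathrm{wt}$.

**Decomposition into events.** Truncate a rooted history at time $\tau$. Some clusters of the truncated history may be unrooted, and we call these *pending*. Deleting their hops gives a configuration $o(\tau)$.

This configuration changes only at hops that are rooted as soon as they occur. Call such a hop, together with the pending clusters it joins to the root, an *event*. If the hop is $y\to x$, then $x$ lies within distance $R+2$ of $S(o)$. Each joined cluster has a defect within the same distance of $x$.

Every pending cluster of a rooted history is eventually joined. The events determine the history. By facts 1 and 2 of Sec. III D, its weight is $e^{-(1-2\theta)\int v(o)}$ times the modified amplitudes of the event hops and the weights of the joined clusters.

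Define

$$
a=\sup_{x,\tau}\sum_{\ell=n,n+1}\sum_\Gamma\mathrm{wt}(\Gamma)\,(1+\zeta_x)\,\mathbf1[x\in S(\zeta)].
$$

Here $\Gamma$ runs over single-cluster histories on $[0,\tau)$ starting from uniform filling $\ell$, and $\zeta$ is the final configuration. Let $M$ be the number of sites in a ball of radius $R+2$. Summing the collections joined at a given hop costs at most $(1+a)^M$.

**Total rate of events.** There are at most $zM|S(o)|$ possible hops. We distinguish four cases.

1. An end of the hop is a defect of a pending cluster. The modified amplitude is at most $t_b\lambda^{-2}(1+\max(\zeta_x,\zeta_y))$, and the maximum is attained at a defect of that cluster. Summing this cluster gives at most $2at_b\lambda^{-2}$ per hop.
2. Otherwise, an end has occupation outside $\{n,n+1\}$. It is then a defect of $o$. All such hops together contribute at most $Ct_b\lambda^{-2}X(o)$.
3. Otherwise, the hop goes from occupation $n+1$ to occupation $n$. There are at most $P(o)$ such hops, each with amplitude $(n+1)t_b$.
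4. Every remaining hop increases $X$, so its modified amplitude is at most $\lambda(n+2)t_b$.

The total rate is therefore at most

$$
(1+a)^M\Big[(n+1)t_bP+Ct_b\lambda^{-2}X+CMt_b(\lambda+a\lambda^{-2})|S|\Big].
$$

Use Eq. (3), choose $\lambda$ small, and then choose $a_0$ and $\delta$ small. Whenever $a\le a_0$, the rate is at most $(1-3\theta)v(o)$.

The sum over event sequences is now that of a jump process with net killing rate at least $\theta v(o)$. Its surviving and killed masses total at most one. Thus, for any initial configuration,

$$
\sum_{\text{rooted on }[0,\beta]}\mathrm{wt}+\theta\int_0^\beta d\tau\sum_{\text{rooted on }[0,\tau]}\mathrm{wt}\;v(s(\tau))\le1. \tag{C1}
$$

**Bound on $a$.** Let $a_m$ restrict the definition of $a$ to clusters with at most $m$ hops. No cluster has zero hops, so the induction starts trivially. Suppose $a_m\le a_0$.

A cluster with at most $m+1$ hops begins with a pair creation, of modified amplitude at most $\lambda(n+2)t_b$. From then on it is a rooted history whose pending clusters have at most $m$ hops. Equation (C1) applies to this restricted sum.

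Its configuration $\zeta$ always satisfies $\sum_x(\zeta_x-\ell)=0$. Every deviation from $\ell$ on the side away from the other filling contributes to $X$. Hence $\sum_x|\zeta_x-\ell|\le2X(\zeta)$, and

$$\sum_{x\in S(\zeta)}(1+\zeta_x)\le CX(\zeta)\le Cv(\zeta)/\Delta.$$

By translation invariance we can fix the position of the first hop and sum over the final defect instead. Integrating over the cluster's duration with Eq. (C1) gives

$$a_{m+1}\le C\lambda t_b/(\theta\Delta)\le a_0$$

for small $\delta$. Monotone convergence gives $a\le a_0$, and Eq. (C1) proves the lemma. ∎

## Appendix D: Proof of Theorem 2

Fix $U$ and use the state $\phi$ of Sec. III B. For $\ell=0$ we have $w_\ell=0$, so assume $\ell\ge1$. Vector identities below apply to each pure component of $\phi$, and squared norms are averaged over the components.

On a bond $xy$, let

$$O=|\ell,\ell\rangle\langle\ell+1,\ell-1|,\qquad D=U+g(m_x-m_y).$$

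The operator $\mathcal M=H-E_{\ell V}+D$ is at least $\Delta$ in the sector $N=\ell V$. Commuting $O$ with $H$ gives

$$\mathcal MO\phi=t_b[O,T]\phi.$$

When $x$, $y$ and all their neighbors have occupation $\ell$, the commutator acts as $\sqrt{\ell(\ell+1)}$. By Lemma 1, the remaining part has norm $O(t_b)$. Consequently,

$$\langle O\rangle=t_b\sqrt{\ell(\ell+1)}\,\langle\mathcal M^{-1}\rangle+O(t_b^2).$$

We claim that $\langle\mathcal M^{-1}\rangle\to1/U_\ell$ as $t_b\to0$ and $L\to\infty$. The one-body matrix converges to the Fermi projector. A state whose one-body matrix is a projector is the corresponding Slater state, so all local fermionic expectations converge to those of $\Omega_\ell$.

Local fermion polynomials applied to $\Omega_\ell$ form a core for $K_\ell$. Given $\epsilon>0$, choose such a polynomial $Z$ with

$$\|(K_\ell+D)Z\Omega_\ell-\Omega_\ell\|<\epsilon.$$

In the interacting system,

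$$\mathcal MZ\phi=([K_\ell,Z]+DZ)\phi+O(\sqrt u).$$

The operator in parentheses is local, so $\|\mathcal MZ\phi-\phi\|\le\epsilon+o(1)$. Both inverses have norm at most $1/\Delta$, which proves the claim.

The operator $b_y^\dagger b_x$ equals $\sqrt{\ell(\ell+1)}(O+O'^\dagger)$ plus a remainder with expectation $O(u)$. Here $O'$ is $O$ with the sites exchanged. Therefore

$$\langle T\rangle/V=2z\ell(\ell+1)t_b/U_\ell+o(t_b).$$

Integrating $\partial w_\ell/\partial t_b=-\langle T\rangle/V$, which holds almost everywhere, gives

$$w_\ell=-z\ell(\ell+1)t_b^2/U_\ell+o(t_b^2).$$

Equation (4) now yields Eq. (10).

Finally, let $Q$ project orthogonally to $\Omega_\ell$, and put $\psi=(m_x-m_y)\Omega_\ell$. The Schur complement formula gives

$$U_\ell=U-g^2\langle\psi,[Q(K_\ell+D)Q]^{-1}\psi\rangle.$$

Use $U-|g|\le D\le U+|g|$ and expand $\psi$ in single particle–hole states. This gives Eq. (11). ∎
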